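\documentclass[11pt,twoside,reqno,centertags]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[A short proof of a Liouville theorem]{A short proof of a Liouville theorem \\
for radial solutions \\ of a non-cooperative elliptic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p=2q+3>1$ be Sobolev subcritical and let $\beta\in\R$.
For $n\le3$, Quittner proved a Liouville theorem for those radial or
one-dimensional solutions of the system
$$\left.\begin{aligned}
-\Delta u &=|u|^{p-1}u+\beta|v|^{q+2}|u|^q u, \\
-\Delta v &=|v|^{p-1}v+\beta|u|^{q+2}|v|^q v,
\end{aligned}\ \right\}
\quad\hbox{in}\quad \R^n$$
for which $u$, $v$, $u+v$ and $u-v$ change sign finitely many times.
We give a short proof which uses only calculus and Gronwall's inequality.
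When the Riccati equations for $u+v$ and $u-v$ are added, the coupling
terms cancel. The resulting inequality forces decay along a sequence of radii,
and this is all that a Pohozaev identity needs.
The proof works in every dimension and requires no assumption on the sign
changes of $u$ and $v$. It also reveals an exception missing from the
original statement: if $\beta=-1$, then the one-dimensional problems
have unbounded affine solutions.

\bigskip
\noindent \textbf{Keywords.} Liouville theorem, elliptic system, zero number,
Riccati equation, Pohozaev identity

\medskip
\noindent \textbf{AMS Classification.} 35B53, 35J47, 35J61, 34C10
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{intro}

This note concerns radial solutions of the system
\begin{equation} \label{sys}
\left.\begin{aligned}
-\Delta u &=|u|^{p-1}u+\beta|v|^{q+2}|u|^q u, \\
-\Delta v &=|v|^{p-1}v+\beta|u|^{q+2}|v|^q v,
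\end{aligned}\ \right\}
\quad\hbox{in}\quad \R^n,
\end{equation}
arbitrary solutions of \eqref{sys} with $n=1$, and solutions of the half-line problem
\begin{equation} \label{half}
\begin{aligned}
&\left.\begin{aligned}
-u'' &=|u|^{p-1}u+\beta|v|^{q+2}|u|^q u, \\
-v'' &=|v|^{p-1}v+\beta|u|^{q+2}|v|^q v,
\end{aligned}\ \right\}
\quad\hbox{in}\quad (0,\infty),\\
&\quad u(0)=v(0)=0.
\end{aligned}
\end{equation}
Here $\beta\in\R$, $p=2q+3>1$, and $|s|^qs$ is understood to be $0$ at $s=0$.
We assume that $p$ lies below the Sobolev exponent $p_S$,
which equals $(n+2)/(n-2)$ if $n\geq3$ and $\infty$ if $n\le2$. Equivalently,
\begin{equation} \label{sub}
(n-2)(p-1)<4.
\end{equation}
These three problems describe the blow-up limits of radial solutions of
coupled stationary Schr\"odinger equations. Liouville theorems for them therefore
give the a priori bounds needed in bifurcation arguments \cite{BDW,LMW}.
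They also give bounds for the parabolic flows which were used in \cite{WW,LW}
to construct solutions with prescribed nodal properties, see \cite{Q,Qpar}.

Nonnegative solutions of \eqref{sys} were studied in \cite{BDW,DWW} for $p=3$,
and in \cite{QS} for $\beta>-1$, among other papers.
The theorem that we reprove is \cite[Theorem~1]{Q}
(we always refer to the 2021 arXiv version of \cite{Q}).
It covers $n\le3$, all $\beta\in\R$ and all $p\in(1,p_S)$, provided that each of
$u$, $v$, $u+v$, $u-v$ has finitely many sign changes.
Later results deal with bounded solutions in the cubic case $p=3$, $n\le3$.
In that setting Li, Miyagaki and Wang \cite[Theorems~1.5 and~1.6]{LMW}
showed that it suffices to control the sign changes of $u+v$ and $u-v$,
and Li and Miyagaki \cite{LM} treated systems with several components
and nonnegative or slightly negative couplings.
For the most difficult range, $n=3$, $3<p<5$ and $\beta\le-1$,
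we know of no proof other than the one in \cite{Q}.

To state the result, let $z(w)$ denote the number of sign changes of
a continuous function $w$ on an interval. Thus $z(w)$ is the supremum of all $j$
such that $w$ takes nonzero values of alternating signs at some points
$x_0<x_1<\dots<x_j$, and $z(0)=0$.
For a radial function, the sign changes are counted in the variable $r=|x|$.

\begin{theorem} \label{thm}
Let $n\geq1$, $\beta\in\R$ and $p=2q+3\in(1,p_S)$. Let $(u,v)$ be
\begin{itemize}
\item[(a)] a classical radial solution of \eqref{sys}, or
\item[(b)] a classical solution of \eqref{sys} with $n=1$, or
\item[(c)] a classical solution of \eqref{half},
\end{itemize}
and suppose that $z(u+v)<\infty$ and $z(u-v)<\infty$.

If $\beta\ne-1$, then $u\equiv v\equiv0$.

If $\beta=-1$, then $(u,v)=(\ell,\pm\ell)$, where $\ell$ is constant in case~{\rm(a)},
$\ell(x)=c+dx$ in case~{\rm(b)}, and $\ell(x)=dx$ in case~{\rm(c)}, with $c,d\in\R$.
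\end{theorem}

Theorem~\ref{thm} contains every assertion of \cite[Theorem~1]{Q},
under weaker hypotheses, with one exception.
For $\beta=-1$, that theorem claims that all solutions in case~(b) are constant
and that only the zero solution occurs in case~(c).
Without a growth restriction these two claims are false.
Indeed, for $\beta=-1$ the right-hand sides vanish whenever $u=\pm v$, so that
$$u(x)=v(x)=x$$
solves both one-dimensional problems, and none of its four zero numbers exceeds one.
More generally, all pairs listed in Theorem~\ref{thm} are solutions
with finite zero numbers, so the list cannot be shortened.
The proof in \cite{Q} begins by rescaling in order to pass to a bounded solution,
and this step turns the example above into a constant solution.
For bounded solutions the two claims are true:

\begin{corollary} \label{cor}
In the situation of Theorem~\ref{thm}, let $\beta=-1$ and let $u$ be bounded.
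Then $(u,v)=(c,\pm c)$ for some $c\in\R$, and $c=0$ in case~{\rm(c)}.
\end{corollary}

The correction has no effect on the a priori estimates in \cite{Q}.
The blow-up limits in the proof of \cite[Theorem~2]{Q} are bounded,
and the parabolic estimates of that paper assume $\beta\ne-1$.

\begin{remark} \label{rem} \rm
(i) The proof in \cite{Q} distinguishes several ranges of $n$, $p$ and $\beta$.
It relies on the doubling method of \cite{PQS}, both to pass to bounded solutions
and to obtain pointwise decay, on Liouville theorems for scalar equations,
and on a Liouville theorem for inequalities in exterior domains.
In the most difficult range it also needs a long asymptotic analysis,
a further rescaling, and the classification of singular solutions
of the Lane--Emden equation.

None of these tools is used below. Two observations replace them.
First, the potentials of the linear equations for $u+v$ and $u-v$ have a sum
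which does not depend on $\beta$ and which dominates $\max(|u|,|v|)^{p-1}$,
see \eqref{sum}. A single Riccati inequality then bounds the solution and its
derivative at the same radii.
Second, we normalize the Pohozaev function so that its derivative contains
only the gradient term, see \eqref{poh}. The version used in \cite{Q} keeps the
potential term instead, and this term is positive definite only if $\beta>-1$.
As a result, the value of $\beta$ matters only for solutions with $v\equiv\pm u$.

(ii) The individual tools are classical.
The Riccati substitution is standard in oscillation theory \cite[Chapter~XI]{H}.
Identity \eqref{poh} is a radial form of Pohozaev's identity \cite{P}.
For its use in Liouville theorems for systems see \cite{M,SZ,QS};
the idea of estimating the boundary terms only along well-chosen radii
appears in \cite{SZ,QS}.
The linear equations for $u\pm v$ are used in \cite{Q,Qpar}, for example,
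and the observation that $z(u)$ and $z(v)$ need not be controlled
is due to \cite{LMW} in the cubic case.
The last paragraph of the proof of Theorem~\ref{thm} reproves
a special case of the theorem of Keller and Osserman \cite{K,O}.
Our contribution is the use of the cancellation \eqref{sum}
and its combination with \eqref{poh}.
\end{remark}

\section{Proofs}
\label{proofs}

We write $U=(u,v)$ and $f(s)=|s|^{p-1}s$.
The right-hand side of \eqref{sys} is $F(U)=(F_1,F_2)$, where
$$F_1=f(u)+\beta\,(|uv|^quv)\,v,\qquad F_2=f(v)+\beta\,(|uv|^quv)\,u.$$
Since $q+2=(p+1)/2>1$, the function
$$G(U):=\frac1{p+1}\bigl(|u|^{p+1}+|v|^{p+1}+2\beta|uv|^{q+2}\bigr)$$
is of class $C^1$, and we have $\nabla G=F$ and $F(U)\cdot U=(p+1)G(U)$.

\begin{proof}[Proof of Theorem~\ref{thm}]
In cases (b) and (c) we take $n=1$.
Let $J:=\R$ in case~(b) and $J:=(0,\infty)$ otherwise.
As a function of one variable $r$, the solution satisfies
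\begin{equation} \label{ode}
U''+\frac{n-1}r\,U'+F(U)=0\quad\hbox{in }J,
\end{equation}
where the middle term is absent if $n=1$.
Moreover $U\in C^2([0,\infty))$; in case~(c) this follows from the equation.
The function $h:=r^{n-1}U\cdot U'$ satisfies
\begin{equation} \label{h}
h'=r^{n-1}\bigl(|U'|^2-(p+1)G(U)\bigr),\qquad h(0)\geq0.
\end{equation}
Indeed, $h(0)=0$ in cases (a) and (c), while in case~(b) we achieve $h(0)\geq0$
by replacing $U(r)$ with $U(-r)$ if necessary.

\smallskip
{\bf Step 1: The zeros of $u\pm v$.}
Put $m:=\max(|u|,|v|)$. The functions $w_\pm:=u\pm v$ solve
\begin{equation} \label{lin}
w_\pm''+\frac{n-1}r\,w_\pm'+Q_\pm w_\pm=0,\qquad
Q_\pm:=\frac{f(u)\pm f(v)}{u\pm v}\pm\beta|uv|^quv,
\end{equation}
where the quotient is taken to be $0$ if $u\pm v=0$.
By the mean value theorem, $|Q_\pm|\le(p+|\beta|)m^{p-1}$, so $Q_\pm$ is locally bounded.
Gronwall's inequality shows that each of $w_+$, $w_-$ either vanishes identically
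or has only simple zeros in $J$.
In the latter case it has finitely many zeros, because $z(w_\pm)<\infty$.

In Steps 2 and 3 we prove that
\begin{equation} \label{claim}
v\equiv u\quad\hbox{or}\quad v\equiv-u.
\end{equation}
Suppose that this is false. Then there is $R>0$ such that
neither $w_+$ nor $w_-$ has a zero in $(R,\infty)$.

\smallskip
{\bf Step 2: Decay along a sequence of radii.}
For $r>R$ the coupling terms cancel in the sum of the potentials:
\begin{equation} \label{sum}
Q_++Q_-=2\,\frac{|u|^{p+1}-|v|^{p+1}}{u^2-v^2}\geq2m^{p-1}.
\end{equation}
(If $|u|>|v|$, say, then $|u|^{p+1}-|v|^{p+1}\geq|u|^{p-1}(u^2-v^2)$.)
By \eqref{lin}, the functions $y_\pm:=-rw_\pm'/w_\pm$ solve the Riccati equations
$$ry_\pm'=y_\pm^2-(n-2)y_\pm+r^2Q_\pm.$$
Set $y:=y_++y_-$ and $S:=y_+^2+y_-^2+2r^2m^{p-1}$.
Adding the two equations and using \eqref{sum}, we get
$$ry'\geq S-(n-2)y,\qquad y^2\le2S.$$
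If $S(r)$ tended to $\infty$ as $r\to\infty$, then for large $r$ we would have
$ry'\geq S/2$ and $1+y^2\le3S$, hence $(\arctan y)'\geq1/(6r)$.
This is impossible, since $\arctan y$ is bounded.
So $S$ is bounded along some sequence $r_k\to\infty$.
At these points $m\le Cr_k^{-2/(p-1)}$ and $r_k|w_\pm'|=|y_\pm w_\pm|\le Cm$,
where $C$ denotes constants independent of $k$. Therefore
\begin{equation} \label{decay}
|U(r_k)|+r_k|U'(r_k)|\le Cr_k^{-2/(p-1)}.
\end{equation}

\smallskip
{\bf Step 3: The Pohozaev identity.}
Let $E:=\frac12|U'|^2+G(U)$ and $P:=r^nE+\frac n{p+1}h$.
Equation \eqref{ode} gives $rE'=-(n-1)|U'|^2$. Together with \eqref{h}, this yields
\begin{equation} \label{poh}
P'=\Bigl(\frac n{p+1}-\frac{n-2}2\Bigr)r^{n-1}|U'|^2,\qquad P(0)\geq0,
\end{equation}
and the constant in parentheses is positive by \eqref{sub}.
On the other hand, \eqref{decay}, the bound $|G(U)|\le C|U|^{p+1}$ and \eqref{sub} imply
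$$|P(r_k)|\le Cr_k^{\,n-2-4/(p-1)}\to0.$$
Hence $P\equiv0$ and $U'\equiv0$ on $[0,\infty)$.
Now \eqref{decay} forces $U\equiv0$ on $[0,\infty)$, contrary to the choice of $R$.
This proves \eqref{claim}.

\smallskip
{\bf Step 4: Solutions with $v\equiv\pm u$.}
By \eqref{claim}, one of the functions $w_\pm$ equals $2u$. Thus $z(u)<\infty$, and
$$-\Delta u=(1+\beta)f(u).$$

If $\beta=-1$, then $r^{n-1}u'$ is constant.
So $u$ is constant in case~(a) and affine in cases (b) and (c),
with $u(0)=0$ in case~(c).

If $\beta>-1$, then the pair $\bigl((1+\beta)^{1/(p-1)}u,\,0\bigr)$
also satisfies the hypotheses of the theorem.
Applying \eqref{claim} to this pair, we obtain $u\equiv0$.

Finally let $\beta<-1$. Then $(p+1)G(U)=-2|1+\beta||u|^{p+1}$.
Define $\theta>1$ by $\frac1\theta=\frac12+\frac1{p+1}$.
By \eqref{h} and Young's inequality, there is $c>0$ such that for $r>0$
$$h'\geq c\,r^{n-1}\bigl(|U'|^2+|U|^{p+1}\bigr)
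\geq c\,r^{n-1}|U\cdot U'|^\theta=c\,r^{-\sigma}|h|^\theta,$$
where $\sigma:=(n-1)(\theta-1)=(n-1)(p-1)/(p+3)<1$ by \eqref{sub}.
If $U\not\equiv0$ on $[0,\infty)$, then the first inequality and $h(0)\geq0$
show that $h>0$ for large $r$. For such $r$ we have
$(h^{1-\theta})'\le-c(\theta-1)r^{-\sigma}$, which is impossible because
$h^{1-\theta}>0$ and $\int_1^\infty r^{-\sigma}\,dr=\infty$.
Hence $U\equiv0$ on $[0,\infty)$, and by Step~1 on all of $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The function $\ell=u$ in Theorem~\ref{thm} is bounded, so $d=0$.
\end{proof}

\end{document}
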